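\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Que}[Th]{Question}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Prin}{Prin}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\ph}{ph}

\begin{document}

\title[Canonical sandpile torsors]{A ribbon graph has a canonical sandpile torsor exactly when four obstructions vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
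Chan, Church, and Grochow asked whether the spanning trees of a ribbon graph form a torsor for its Picard group in a way that is invariant under automorphisms. The answer was known to be yes for planar ribbon graphs and no for some others. We decide the question for every ribbon graph. There are three obstructions coming from involutions, and a fourth coming from the Schur multiplier of the automorphism group. We also show that every invariant torsor is a coset in the Picard group of the metric graph, and we identify this coset for the planar rotor-routing torsor.
\end{abstract}

\maketitle

\section{Introduction}

This paper settles, for every ribbon graph, the following question of Melody Chan, Thomas Church, and Joshua Grochow \cite[Question 1]{CCG}.

\begin{Que}\label{Q}
Let $G$ be a connected ribbon graph. Does $\Pic^0(G)$ act simply transitively on the set $S(G)$ of spanning trees in a way that is invariant under the automorphisms of $G$?
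\end{Que}

We allow any group $\Gamma$ of automorphisms of the ribbon graph. A \emph{$\Gamma$-invariant torsor} is a simply transitive action of $\Pic^0(G)$ on $S(G)$ with $\gamma(j\cdot T)=\gamma j\cdot\gamma T$ for all $\gamma\in\Gamma$. An element of $\Gamma$ \emph{inverts} an edge if it maps the edge to itself and exchanges its ends. We call an element $\sigma\in\Gamma$
\begin{itemize}
\item \emph{free} if it fixes no vertex and inverts no edge;
\item an \emph{edge involution} if it fixes no vertex and inverts some edge;
\item \emph{critical} if it has prime order, fixes at least two vertices, and its centralizer $C_\Gamma(\sigma)$ is transitive on the vertices that it fixes.
\end{itemize}

\begin{Th}\label{main}
A connected ribbon graph has a $\Gamma$-invariant torsor if and only if the following four conditions hold.
\begin{enumerate}
\item Every edge involution inverts at most two edges.
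\item No edge involution is a square in $\Gamma$.
\item If the Sylow $2$-subgroups of $\Gamma$ are semidihedral, then $\Gamma$ does not contain both an edge involution and a free involution.
\item $\Gamma$ has a central extension by the circle group with this property: for every critical $\sigma$ there is $\tau\in C_\Gamma(\sigma)$ whose lifts do not commute with the lifts of $\sigma$.
\end{enumerate}
\end{Th}

None of the four conditions follows from the other three (Example~\ref{ex2}).

Here is the context. The sets $\Pic^0(G)$ and $S(G)$ have the same size, but in general no bijection between them respects symmetries \cite{W}. This leads one to look for a canonical torsor instead, as Jordan Ellenberg did in \cite{El}. For a ribbon graph with a basepoint $v$ there are two standard candidates, the rotor-routing torsor $r_v$ of Holroyd \textit{et al.} \cite{H} and the Bernardi torsor $b_v$ of Matthew Baker and Yao Wang \cite{BW}. Each is independent of $v$ exactly when $G$ is planar, and then the two coincide \cite{CCG,BW}. Changxin Ding \cite{D}, and independently Farbod Shokrieh and Cameron Wright \cite{ShW}, showed that on a simple non-planar ribbon graph they differ at some vertex.

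These theorems concern two particular constructions, and leave open whether a non-planar ribbon graph has some other invariant torsor. Alex McDonough \cite{M} observed that three parallel edges on the torus have none. Other work on canonical torsors either stays in the plane \cite{GM,KLT} or changes the problem, replacing spanning trees by quasi-trees and $\Pic^0(G)$ by another group \cite{BDK,T}. To our knowledge, no criterion was known for Question~\ref{Q} itself.

Theorem~\ref{main} shows that planarity is not the dividing line. For instance, the $n\times n$ grid on the torus has an invariant torsor if and only if $n$ is odd (Example~\ref{ex1}).

Our second theorem says what the invariant torsors are. Let $g=\#E(G)-\#V(G)+1$. A divisor class on the metric graph of $G$ has a degree $d$ and a \emph{holonomy} $\theta\in H^1(G,\R/\Z)$, which records the fractional positions of its chips around each cycle. The classes with given $d$ and $\theta$ form a coset $X(d,\theta)$ of $\Pic^0(G)$.

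\begin{Th}\label{second}
\leavevmode
\begin{enumerate}
\item[(a)] Every $\Gamma$-invariant torsor is equivariantly isomorphic to $X(d,\theta)$ for some $d\in\Z$ and some $\Gamma$-invariant $\theta$.
\item[(b)] If $G$ is planar, the rotor-routing and Bernardi torsor is $X(g,\theta)$, where $\theta(Z)$ is the fraction of the faces that lie to the left of the cycle $Z$.
\item[(c)] Assume (1)--(4), and exclude the case where $\Gamma$ has both an edge involution and semidihedral Sylow $2$-subgroups. Then some invariant torsor is isomorphic to $X(g,\theta)$ with $|\Gamma|\,\theta=0$, and, given $\theta$, the action of any $(x)-(y)$ on any tree can be computed in time polynomial in $\#E(G)$.
\end{enumerate}
\end{Th}

\begin{Cor}\label{breakcor}
There is a $\Gamma$-equivariant bijection between spanning trees and break divisors if and only if no nontrivial element of $\Gamma$ fixes two vertices and no edge involution inverts two edges.
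\end{Cor}

As in \cite{CCG}, ``canonical'' means invariant. Our torsors depend on choices made once for each isomorphism class, and we claim no compatibility with minors. In the case excluded from (c), we prove existence by counting and give no efficient algorithm.

The construction builds on an idea of An, Baker, Kuperberg, and Shokrieh \cite{ABKS}, developed by Chi Ho Yuen \cite{Y}: a generic shift of their decomposition of the tropical Jacobian matches trees with divisors. Symmetry usually rules out generic shifts, so we use a sequence of non-generic ones. Part (b) is a symmetric form of Yuen's theorem that planar Bernardi bijections come from shifts. A different basepoint-free description of the planar torsor appears in \cite{KLT}.

Section~\ref{Background} collects the results we quote. Section~\ref{Lemmas} studies the cosets $X(d,\theta)$ and their fixed points. Section~\ref{Proof} proves the theorems and gives examples.

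\section{Background}\label{Background}

Throughout, $G$ is a finite connected ribbon graph with vertex set $V$ and $\#V\ge2$. Multiple edges are allowed. Loops affect none of our statements, so we delete them. We write $J=\Pic^0(G)=\Div^0(G)/\Prin(G)$ and $\TT=\R/\Z$. A \emph{dart} is an oriented edge. Let $|G|$ be the metric graph in which every edge has length $1$, and let $p_e(t)$ be the point at distance $t$ from the tail of the dart $e$.

An automorphism of a connected ribbon graph that fixes a dart is trivial. So $\Gamma$ acts freely on darts, and $|\Gamma|\le2\#E(G)$. The stabilizer $\Gamma_x$ of a point $x\in|G|$ is cyclic if $x$ is a vertex, has order at most $2$ if $x$ is a midpoint, and is trivial otherwise. In particular, edge involutions do have order $2$. If an edge involution $\sigma$ inverts $k$ edges, then $C_\Gamma(\sigma)$ permutes them with stabilizers $\langle\sigma\rangle$, so
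\begin{equation}\label{cent}
|C_\Gamma(\sigma)|\le 2k.
\end{equation}
An automorphism that preserves a spanning tree fixes its center. If it also fixes two vertices, it fixes the darts of the tree path between them. Hence \emph{a free element preserves no spanning tree, and neither does a nontrivial element that fixes two vertices}.

Let $\Pic(|G|)$ be the group of divisor classes on $|G|$. Write $Z(e)$ for the coefficient of a dart $e$ in an integral cycle $Z$. The \emph{holonomy} of a divisor is the element of $H^1(G,\TT)$ defined by linearity from
\[
\hol(p_e(t))(Z)=t\,Z(e)\pmod 1 .
\]
Reversing $e$ does not change this value, and vertices have holonomy $0$.

\begin{Lemma}\label{AJ}
Holonomy depends only on the divisor class, and there are $\Gamma$-equivariant exact sequences
\begin{gather}
0\to C_1(G,\Z)\to\Div(G)\oplus H^1(G,\R)\to\Pic(|G|)\to0,\label{seq1}\\
0\to J\to\Pic(|G|)\xrightarrow{(\deg,\hol)}\Z\times H^1(G,\TT)\to0.\label{seq2}
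\end{gather}
\end{Lemma}

\begin{proof}
View a real $1$-chain $c$ as the functional $Z\mapsto\langle c,Z\rangle$ on cycles. This maps $C_1(G,\R)$ onto $H^1(G,\R)$, with the cut space as kernel, and maps $C_1(G,\Z)$ onto $H^1(G,\Z)$. The tropical Abel--Jacobi theorem \cite{MZ,BF} states that sending $(y)-(x)$ to a path from $x$ to $y$ gives an isomorphism $\Pic^0(|G|)\cong H^1(G,\R)/H_1(G,\Z)$. So the map $(D,w)\mapsto[D]+w$ is onto, and its kernel consists of the pairs $(-\partial c,c)$ with $c\in C_1(G,\Z)$. The pair determines $c$, because no nonzero cycle is a cut. This gives \eqref{seq1}. The class $[D]+w$ has degree $\deg D$ and holonomy $w \bmod \Z$, which gives \eqref{seq2}.
\end{proof}

We let $X(d,\theta)$ be the fiber of $(\deg,\hol)$ over $(d,\theta)$. Thus $X(d,0)=\Pic^d(G)$. If $\theta$ is $\Gamma$-invariant, then $\Gamma$ acts on $X(d,\theta)$ compatibly with $J$. In that case any equivariant bijection $S(G)\to X(d,\theta)$ gives a $\Gamma$-invariant torsor.

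A \emph{break divisor} on $|G|$ is a sum $\sum_{e\notin T}(q_e)$, where $T$ is a spanning tree and $q_e$ is a point of the closed edge $e$. It is \emph{integral} if all the $q_e$ are vertices.

\begin{Lemma}[{\cite[Theorems 1.1 and 1.3]{ABKS}, \cite[Algorithm 7.6]{Bac}}]\label{break}
For every connected graph $G$, each class of degree $g$ on $|G|$ contains exactly one break divisor. Each class in $\Pic^g(G)$ contains exactly one integral break divisor, and it can be found in polynomial time.
\end{Lemma}

\begin{Lemma}[{\cite{JKM}}]\label{invdiv}
If a finite group of automorphisms of $|G|$ fixes a divisor class, then it fixes some divisor in that class.
\end{Lemma}

Central extensions of $\Gamma$ by $\TT$ are classified by the Schur multiplier $H^2(\Gamma,\TT)$. For a class $\alpha$ and commuting $\sigma,\tau\in\Gamma$, let $\kappa_\alpha(\sigma,\tau)\in\TT$ be the commutator of lifts of $\sigma$ and $\tau$. It is additive in each of $\alpha$, $\sigma$, and $\tau$. The element $\sigma$ is \emph{$\alpha$-regular} if $\kappa_\alpha(\sigma,\tau)=0$ for all $\tau\in C_\Gamma(\sigma)$. So condition (4) asks for a class $\alpha$ for which no critical element is regular.

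The \emph{semidihedral} group of order $2^n\ge16$ is
\[
\langle a,b\mid a^{2^{n-1}}=b^2=1,\ bab=a^{2^{n-2}-1}\rangle .
\]
Its unique central involution lies in $\langle a\rangle$, and hence in every subgroup of order at least $4$. Each of its involutions lies in a Klein four-group. We count the four-group as dihedral.

\begin{Lemma}\label{groups}
\leavevmode
\begin{enumerate}
\item[(a)] Two finite $\Gamma$-sets are isomorphic if every subgroup has the same number of fixed points in both \cite[Chapter XII]{Bu}.
\item[(b)] A finite $2$-group in which the centralizer of some involution is a four-group is dihedral or semidihedral \cite[III.11.9 and III.14.23]{Hu}.
\item[(c)] The Schur multiplier is trivial for cyclic and semidihedral groups, and has order $2$ for dihedral $2$-groups \cite[Section 2.11]{Ka}.
\end{enumerate}
\end{Lemma}

\section{Technical lemmas: torsors as cosets}\label{Lemmas}

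We begin with Theorem~\ref{second}(a).

\begin{Lemma}\label{coset}
Every $\Gamma$-invariant torsor is isomorphic, compatibly with $J$ and $\Gamma$, to $X(d,\theta)$ for some $d$ and some invariant $\theta$.
\end{Lemma}

\begin{proof}
Since $\Gamma$ acts freely on darts, $C_1(G,\Z)$ is a direct sum of free $\Z\Gamma$-modules and modules induced from the sign representation of a group of order $2$. By Shapiro's lemma, $H^2(\Gamma,C_1(G,\Z))=0$. The permutation module $\Div(G)$ and the vector space $H^1(G,\R)$ have no first cohomology. So \eqref{seq1} gives $H^1(\Gamma,\Pic(|G|))=0$.

Fix a tree $T_0$ and define $j_\gamma\in J$ by $\gamma T_0=j_\gamma\cdot T_0$. This is a cocycle, so $j_\gamma=\gamma\xi-\xi$ for some $\xi\in\Pic(|G|)$. Then $j\cdot T_0\mapsto j+\xi$ is an equivariant isomorphism onto the invariant coset $J+\xi$.
\end{proof}

We next attach a central extension to an invariant $\theta$. Let $G'$ be $G$ with every edge subdivided at its midpoint. The group $\Gamma$ acts freely on the edges of $G'$. A \emph{flat bundle} $L$ consists of a $\TT$-torsor $L_x$ for each vertex $x$ of $G'$, and a $\TT$-equivariant \emph{transport} between the two fibers along each edge. Transport around a cycle $Z$ is translation by some $\theta(Z)$. In this way the isomorphism classes of flat bundles correspond to the elements $\theta\in H^1(G,\TT)$.

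A \emph{lift} $\tilde\gamma$ of $\gamma\in\Gamma$ is a family of $\TT$-equivariant maps $L_x\to L_{\gamma x}$ that commute with transport. If $\theta$ is invariant, every $\gamma$ has a lift, unique up to $\TT$. The lifts form a central extension of $\Gamma$, whose commutator we denote by $\kappa$.

If $\sigma$ fixes a vertex $x$ of $G'$, then $\tilde\sigma$ acts on $L_x$ as a translation. We call it the \emph{phase} $\ph_x(\tilde\sigma)\in\TT$. Let $y$ be another fixed point, $P$ a path from $x$ to $y$, and $\tau\in C_\Gamma(\sigma)$. Comparing transport along $P$ with transport along $\sigma P$, and $\tilde\sigma\tilde\tau$ with $\tilde\tau\tilde\sigma$ on $L_x$, gives
\begin{align}
\ph_y(\tilde\sigma)-\ph_x(\tilde\sigma)&=\theta(\sigma P-P),\label{ph1}\\
\ph_{\tau x}(\tilde\sigma)-\ph_x(\tilde\sigma)&=\kappa(\sigma,\tau).\label{ph2}
\end{align}
Differences of phases do not depend on the lift, so we also speak of the phases of $\sigma$.

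\begin{Lemma}\label{fixed}
Let $\theta$ be invariant, let $X=X(d,\theta)$, and let $\sigma\in\Gamma$ have prime order $p$.
\begin{enumerate}
\item[(a)] If $\sigma$ fixes a vertex, then $X^\sigma\ne\emptyset$ if and only if $\sigma$ has the same phase at all its fixed vertices in $G$.
\item[(b)] If $\sigma$ is free, then $X^\sigma\neq\emptyset$ if and only if $p\mid d$.
\item[(c)] If $\sigma$ is an edge involution inverting exactly two edges, with midpoints $x$ and $y$, then $X^\sigma\ne\emptyset$ if and only if $\ph_y(\tilde\sigma)-\ph_x(\tilde\sigma)=d/2$ in $\TT$.
\item[(d)] If in (c) we have $\sigma=\rho^2$ and $X^\sigma\ne\emptyset$, then $X^\rho\ne\emptyset$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose $X^\sigma\neq\emptyset$. By Lemma~\ref{invdiv}, there is a $\sigma$-invariant divisor $A$ of degree $d$ and holonomy $\theta$. For a dart $e$, let $a(e)\in\TT$ be the sum of the positions along $e$ of the chips of $A$ inside $e$. Then $a$ is a $\sigma$-invariant cochain representing $\theta$.

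In (a), it follows that $\theta(\sigma P-P)=0$ for every path $P$ between fixed vertices, and \eqref{ph1} applies. In (b), all orbits of points have size $p$, so $p\mid d$. In (c), let $e_x,e_y$ be the inverted edges. The chips inside $e_x$ other than those at $x$ pair up at positions $t$ and $1-t$, so $a(e_x)=A(x)/2$. Likewise $a(e_y)=A(y)/2$. Also $d\equiv A(x)+A(y)\pmod 2$. For a path $P$ from $x$ to $y$ we have $\sigma P-P=\sigma P_0-P_0\pm e_x\pm e_y$, where $P_0$ is a path between vertices. Hence $\theta(\sigma P-P)=d/2$.

For the converses and for (d), put $H=\langle\rho\rangle$, where $\rho=\sigma$ in (a)--(c). Then $H$ acts freely on the vertices that it does not fix. Choose a lift $\tilde\rho$ of order $|H|$ with phase $0$ at every fixed vertex. In (a) this is possible by hypothesis. In the other cases no vertex is fixed, and it is possible because $\TT$ is divisible.

We can now choose points $\ell_v\in L_v$, for $v\in V$, that are permuted by $\tilde\rho$. For a dart $e$ from $u$ to $v$, define $a(e)$ so that transport takes $\ell_u$ to $\ell_v+a(e)$. This is an $H$-invariant cochain representing $\theta$. If $\sigma$ inverts an edge $e$ with midpoint $m$, and $\tilde\sigma$ is the power of $\tilde\rho$ above $\sigma$, then $a(e)=\ph_m(\tilde\sigma)\in\{0,\frac12\}$.

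Put one chip at $p_e(a(e))$ on each edge with $a(e)\ne0$, reading $a(e)$ in $(0,1)$. The resulting divisor $A$ is $H$-invariant and has holonomy $\theta$. By adding multiples of an orbit of vertices, we can change its degree by any integer in (a), and by any multiple of $|H|$ in the other cases. This proves (a). Modulo $|H|$, the degree of $A$ is the number of inverted edges whose midpoint has phase $\frac12$. This proves (b) and (c).

In (d), $\rho$ has order $4$, so it exchanges $x$ and $y$. Since $\tilde\rho$ commutes with $\tilde\sigma=\tilde\rho^2$, the phases at $x$ and $y$ are equal by \eqref{ph2}. So $d$ is even by (c). Translating $\tilde\rho$ by $\frac14$ changes both phases by $\frac12$. Hence both $\deg A\equiv0$ and $\deg A\equiv2\pmod4$ occur, and $X^\rho\neq\emptyset$.
\end{proof}

\begin{Lemma}\label{count}
Let $\sigma$ be an edge involution inverting $k$ edges. Delete these edges, let $\bar G$ be the quotient by $\sigma$, and put $N=\#S(\bar G)$. Then $N>0$, $\#S(G)^\sigma=kN$, and $\#J^\sigma=\gcd(2,k)N$.
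\end{Lemma}

\begin{proof}
The graph $\bar G$ is connected, because each inverted edge joins two vertices of one orbit. The center of an invariant spanning tree is the midpoint of an inverted edge. Removing that edge leaves two trees exchanged by $\sigma$, which form the preimage of a spanning tree of $\bar G$. Conversely, such a preimage together with any inverted edge is an invariant spanning tree. This gives the first count.

Let $H=\langle\sigma\rangle$, and let $W\subset V$ contain one vertex of each orbit. The Laplacian $\Delta$ identifies $\Prin(G)$ with $\Z^V/\Z$, and $\Z^V$ is a free $\Z H$-module. So $H^1(H,\Prin(G))\cong H^2(H,\Z)=\Z/2$, with generator $\Delta 1_W$. The invariant elements of $\Div^0(G)$ and $\Prin(G)$ are the pullbacks of $\Div^0(\bar G)$ and $\Prin(\bar G)$. Thus we have an exact sequence
\[
0\to\Pic^0(\bar G)\to J^\sigma\to\Z/2\to H^1(H,\Div^0(G)).
\]
A divisor $D$ with $\sigma D=-D$ lies in $(1-\sigma)\Div^0(G)$ if and only if $\sum_{w\in W}D(w)$ is even. For $D=\Delta1_W$, this sum counts the edges leaving $W$. The involution $\sigma$ permutes those edges and fixes exactly $k$ of them. So the last map vanishes if and only if $k$ is even.
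\end{proof}

\begin{Lemma}\label{semi}
Suppose the Sylow $2$-subgroups of $\Gamma$ are semidihedral, and let $\sigma$ be an edge involution inverting at most two edges. Then it inverts exactly two. Moreover, for invariant $\theta$, we have $X(d,\theta)^\sigma\neq\emptyset$ if and only if $d$ is even.
\end{Lemma}

\begin{proof}
Let $z$ be the central involution of a Sylow $2$-subgroup containing $\sigma$. By \eqref{cent}, $z\ne\sigma$. So $z$ moves the edges inverted by $\sigma$, and there are two of them. By Lemma~\ref{groups}(c), $\kappa(\sigma,z)=0$. Now apply \eqref{ph2} and Lemma~\ref{fixed}(c).
\end{proof}

The next definition describes the holonomies for which we will construct a bijection.

\begin{Def}
An invariant $\theta$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] If $\sigma$ has prime order and fixes at least two vertices of $G$, then its phases at these vertices are not all equal.
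\item[(A2)] The phases of an edge involution at its fixed midpoints are pairwise distinct.
\end{enumerate}
\end{Def}

\begin{Lemma}\label{exist}
Let $\alpha\in H^2(\Gamma,\TT)$ be a class for which no critical element is regular. Then some invariant $\theta$ satisfies (A1). Suppose also that (1) holds and that no edge involution with centralizer of order $4$ is $\alpha$-regular. Then some invariant $\theta$ is admissible.
\end{Lemma}

\begin{proof}
Let $\tilde\Gamma$ be the extension with class $\alpha$. In each orbit of vertices of $G'$, choose a vertex $x$ and a homomorphism $s_x\colon\Gamma_x\to\tilde\Gamma$ lifting the inclusion. One exists because $\Gamma_x$ is cyclic and $\TT$ is divisible. Over the orbit of $x$ place the space $\tilde\Gamma/s_x(\Gamma_x)$. Choose the transport arbitrarily on one edge from each orbit of edges of $G'$, and extend it by $\tilde\Gamma$. There is no conflict, since $\Gamma$ acts freely on these edges. We obtain a flat bundle whose group of lifts is $\tilde\Gamma$.

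Let $\chi$ be a character of $\Gamma_x$. Replacing $s_x$ by $\chi^{-1}s_x$ adds $\chi(\gamma^{-1}\sigma\gamma)$ to $\ph_{\gamma x}(\tilde\sigma)$ for every $\sigma\in\Gamma_{\gamma x}$, and changes no phase on any other orbit. We call this \emph{twisting at $x$}. Any point of the orbit can serve as $x$.

Both (A1) and (A2) depend only on the conjugacy class of the subgroup $\langle\sigma\rangle$. We repair these classes one at a time. If $\sigma$ has order $p$, we twist at a point $x$ fixed by $\sigma$, using a character $\chi$ of $p$-power order with $\chi(\sigma)\ne0$. The group $\Gamma_x$ has only one subgroup of order $p$, so this does not affect any other class of subgroups of prime order.

Suppose $\sigma$ violates (A1). By \eqref{ph2} it is $\alpha$-regular, so it is not critical. Hence it fixes vertices $x$ and $y$ in different orbits of $C_\Gamma(\sigma)$. Twist at $x$, which adds $\chi(\sigma)$ to the phase there. If $y\notin\Gamma x$, the phase at $y$ is unchanged. If $y=\gamma x$, then $\gamma^{-1}\sigma\gamma$ is an element of order $p$ in $\Gamma_x$. So it equals $\sigma^m$, where $m\not\equiv1\pmod p$ because $\gamma\notin C_\Gamma(\sigma)$. The phase at $y$ then changes by $m\chi(\sigma)\neq\chi(\sigma)$. In both cases (A1) now holds for $\sigma$.

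Suppose, under the further hypotheses, that $\sigma$ violates (A2). It fixes exactly two midpoints $x$ and $y$. If $y=\gamma x$, then $\gamma^{-1}\sigma\gamma\in\Gamma_x=\langle\sigma\rangle$. By \eqref{cent}, $C_\Gamma(\sigma)=\langle\sigma,\gamma\rangle$ has order $4$, and by \eqref{ph2}, $\sigma$ is $\alpha$-regular. This is excluded. So $x$ and $y$ lie in different orbits, and twisting at $x$ separates their phases.
\end{proof}

\section{Proof of the main result}\label{Proof}

The proof has three steps. We show that the conditions are necessary, then construct a bijection for every admissible $\theta$, and finally deduce that the conditions are sufficient.

\begin{Prop}\label{nec}
If $G$ has a $\Gamma$-invariant torsor, then (1)--(4) hold.
\end{Prop}

\begin{proof}
By Lemma~\ref{coset}, we may identify $S(G)$ with some $X=X(d,\theta)$.

(1) An edge involution $\sigma$ fixes a tree by Lemma~\ref{count}, so $X^\sigma$ is a coset of $J^\sigma$. The same lemma then gives $k=\gcd(2,k)$, that is, $k\le2$.

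(2) Suppose $\sigma=\rho^2$ is an edge involution. Then $\rho$ has order $4$ and is free. It permutes the edges inverted by $\sigma$ and fixes none, so there are two of them. Since $\sigma$ fixes a tree, so does $\rho$, by Lemma~\ref{fixed}(d). This is impossible for a free element.

(3) A free involution fixes no tree, so it forces $d$ to be odd by Lemma~\ref{fixed}(b). An edge involution fixes a tree, so it forces $d$ to be even by Lemma~\ref{semi}.

(4) Take the extension formed by the lifts for $\theta$. A critical element $\sigma$ fixes no tree. By Lemma~\ref{fixed}(a), it has different phases at two fixed vertices. These have the form $x$ and $\tau x$ with $\tau\in C_\Gamma(\sigma)$, so $\kappa(\sigma,\tau)\ne0$ by \eqref{ph2}.
\end{proof}

We turn to the construction. Let $B$ be a connected graph with nullity $g(B)$, and let $\eta\in H^1(B,\TT)$. A connected spanning subgraph is \emph{$\eta$-flat} if $\eta$ vanishes on its cycles. It is \emph{$\eta$-closed} if it is maximal among the $\eta$-flat subgraphs. We write $X_B$ for the cosets in $\Pic(|B|)$. The next lemma is closely related to the description of the faces of the decomposition of \cite{ABKS} in \cite[Section 2.3]{Y}.

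\begin{Lemma}\label{strata}
There are bijections, compatible with isomorphisms of the pair $(B,\eta)$,
\[
S(B)\cong\bigsqcup_{F}S(F),\qquad X_B(g(B),\eta)\cong\bigsqcup_F\Pic^{g(F)}(F),
\]
where $F$ runs over the $\eta$-closed subgraphs of $B$.
\end{Lemma}

\begin{proof}
For a spanning tree $T$ and a dart $e$ outside it, let $Z(T,e)$ be the fundamental cycle oriented along $e$. The tree $T$ lies in exactly one closed subgraph $F(T)$, obtained by adding the edges with $\eta(Z(T,e))=0$. This gives the first bijection.

For a closed $F$ and a dart $e$ outside it, the value $t_e=\eta(Z(T,e))\in(0,1)$ is the same for all $T\in S(F)$. The holonomy of a break divisor $\sum_{e\notin T}(q_e)$ on $Z(T,e)$ is the position of $q_e$ along $e$, modulo $1$. Therefore the break divisors of holonomy $\eta$ are exactly the divisors
\[
D+\sum_{e\notin F}(p_e(t_e)),
\]
where $F$ is closed and $D$ is an integral break divisor of $F$. Such a divisor determines $F$, as the subgraph of edges with no interior chip, and then determines $D$. Now apply Lemma~\ref{break} to $B$ and to each $F$.
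\end{proof}

\begin{Lemma}\label{frob}
Let a finite group $H\neq1$ act on a set, with every nontrivial element fixing at most one point. Then at most one orbit has nontrivial stabilizers. If every nontrivial element fixes exactly one point, then $H$ fixes a point.
\end{Lemma}

\begin{proof}
The nontrivial parts of the stabilizers are disjoint. An orbit with stabilizer $H_x\ne1$ accounts for $|H|-|H|/|H_x|\ge|H|/2$ of the $|H|-1$ nontrivial elements. Both claims follow.
\end{proof}

The following lemma is the key step. It says that symmetry never blocks a further shift.

\begin{Lemma}\label{push}
Let $\theta$ be admissible, and let $B$ be a $\theta$-flat subgraph of $G$ that is not a tree. Let $H$ be the stabilizer of $B$ in $\Gamma$. Then there is an $H$-invariant divisor $A$ of degree $0$ on $|B|$ whose holonomy on $B$ is nonzero.
\end{Lemma}

\begin{proof}
Let $\sigma\in H$. Any two points of $|B|$ fixed by $\sigma$ are joined by a path $P$ in $|B|$, and $\theta(\sigma P-P)=0$. So by \eqref{ph1} and admissibility,
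\begin{itemize}
\item[$(*)$] a nontrivial element of $H$ fixes at most one vertex, and an edge involution in $H$ inverts at most one edge of $B$.
\end{itemize}
(For the first claim, pass to a power of prime order.) Let $\bar B$ be the connected graph whose vertices are the $H$-orbits of vertices and whose edges are the $H$-orbits of the edges of $B$ not inverted by $H$.

\smallskip
\noindent\emph{Case 1: $\bar B$ contains a cycle, possibly a loop.} Orient this cycle, and let $O$ be the orbit of darts above one of its darts. Put
\[
A=\sum_{e\in O}\big((p_e(t))-(p_e(0))\big),\qquad t=\frac1{|\Gamma|+1}.
\]
Lift the cycle to a walk from a vertex $v$ to a vertex $hv$. Let $m$ be the order of $h\in H$. The translates of the walk by the powers of $h$ form a closed walk $Z$ with $\sum_{e\in O}Z(e)=m$. So $\hol(A)(Z)=m/(|\Gamma|+1)\ne0$.

\smallskip
\noindent\emph{Case 2: some $\sigma\in H$ inverts an edge $e$ of $B$ and fixes a vertex $v$.} Let $x$ be the midpoint of $e$, and put
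\[
A=\sum_{y\in Hx}(y)-\frac{|H_v|}{2}\sum_{w\in Hv}(w).
\]
Both terms have degree $|H|/2$. Let $P$ be a path in $B$ from $v$ to the tail of $e$. The closed walk $Z=P+e-\sigma P$ uses edges of the orbit $He$ an odd number of times. So $\hol(A)(Z)=\frac12$.

\smallskip
It remains to show that one of the two cases occurs. Suppose not. By $(*)$, every nontrivial element of $H$ fixes at most one point of $|B|$. Let $B'$ be $B$ subdivided at its midpoints. Then $H$ acts freely on the edges of $B'$, and $B'/H$ is a tree because $\bar B$ is. Counting the vertices and edges of $B'$ by orbits gives
\[
1-g(B)=|H|\Big(1-\sum_{x\in V(B')/H}\Big(1-\frac1{|H_x|}\Big)\Big).
\]
By Lemma~\ref{frob}, the sum has at most one nonzero term. So the right side is positive and $B$ is a tree, a contradiction.
\end{proof}

\begin{Prop}\label{bij}
If $\theta$ is admissible, there is a $\Gamma$-equivariant bijection $\Phi\colon S(G)\to X(g,\theta)$. If moreover $|\Gamma|\,\theta=0$, then $\Phi$ and its inverse can be computed in polynomial time, with classes represented by break divisors.
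\end{Prop}

\begin{proof}
The group $\Gamma$ permutes the $\theta$-flat subgraphs. In each orbit of flat subgraphs that are not trees, choose one member $B$ and a divisor $A_B$ as in Lemma~\ref{push}. Put $A_{\gamma B}=\gamma A_B$. This is well defined, because $A_B$ is invariant under the stabilizer of $B$.

We define bijections $\Phi_B\colon S(B)\to\Pic^{g(B)}(B)$ for all $\theta$-flat $B$, by induction on $g(B)$. If $B$ is a tree, both sets have one element. Otherwise let $\eta=\hol(A_B)\ne0$. Every $\eta$-closed subgraph $F$ of $B$ is $\theta$-flat and has smaller nullity. Using Lemma~\ref{strata}, let $\Phi_B$ be the composite
\[
S(B)\cong\bigsqcup_FS(F)\xrightarrow{\ \sqcup\,\Phi_F\ }\bigsqcup_F\Pic^{g(F)}(F)\cong X_B(g(B),\eta)\xrightarrow{\ -A_B\ }\Pic^{g(B)}(B).
\]
By induction, $\Phi_{\gamma B}\circ\gamma=\gamma\circ\Phi_B$. Applying Lemma~\ref{strata} once more, to $(G,\theta)$, assembles the maps $\Phi_B$ into an equivariant bijection $\Phi$.

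For the running time, number the edges and choose the lexicographically first subgraph in each orbit. Since $|\Gamma|\le2\#E(G)$, the divisor $A_B$ can then be found in polynomial time. In either direction the recursion visits a chain of at most $g+1$ subgraphs. Each step computes at most one break representative, for a divisor whose chips lie at multiples of $\frac12$, $\frac1{|\Gamma|}$, or $\frac1{|\Gamma|+1}$ along the edges. This takes polynomial time by Lemma~\ref{break}, applied to the corresponding subdivision.
\end{proof}

\begin{Prop}\label{suf}
If (1)--(4) hold, then $G$ has a $\Gamma$-invariant torsor. Unless $\Gamma$ has both an edge involution and semidihedral Sylow $2$-subgroups, there is an admissible $\theta$.
\end{Prop}

\begin{proof}
Let $\alpha$ be the class given by (4). If no edge involution has a centralizer of order $4$, then Lemma~\ref{exist} gives an admissible $\theta$, and Proposition~\ref{bij} finishes the proof. Otherwise such a centralizer is a four-group, by (2). By Lemma~\ref{groups}(b), a Sylow $2$-subgroup $Q$ containing it is dihedral or semidihedral.

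\smallskip
\noindent\emph{Case 1: $Q$ is dihedral.} Embed $Q$ in $SO(3)$. Its preimage in $SU(2)$ defines a class in $H^2(Q,\TT)$. This class is nonzero on every four-group, whose preimage is a quaternion group. A subgroup $R\le Q$ is either cyclic, or dihedral and contains a four-group. By Lemma~\ref{groups}(c), the restriction to $R$ is zero in the first case and is the only nonzero class in the second. So these restrictions are preserved by all isomorphisms between subgroups of $Q$. By the stable elements theorem \cite[Theorem III.10.3]{Br}, the class extends to a class $\beta\in H^2(\Gamma,\TT)$ of $2$-power order. Every involution of $\Gamma$ lies in a four-group, so no involution is $\beta$-regular.

Replace the $2$-primary part of $\alpha$ by $\beta$. For $\sigma$ of prime order $p$, the value $\kappa_\alpha(\sigma,\tau)$ depends only on the $p$-primary part of $\alpha$. So for the new class, no critical element and no involution is regular. Lemma~\ref{exist} and Proposition~\ref{bij} now apply.

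\smallskip
\noindent\emph{Case 2: $Q$ is semidihedral.} By (3), there is no free involution. No involution fixes exactly one vertex, since a four-group containing it would fix that vertex too. The central involution $z$ of $Q$ is not an edge involution, by (1) and \eqref{cent}. So $z$ fixes at least two vertices.

By Lemma~\ref{exist}, choose $\theta$ satisfying (A1), and put $X=X(2,\theta)$. By Lemma~\ref{groups}(a), it suffices to show that $\#S(G)^H=\#X^H$ for every subgroup $H$. This is clear for $H=1$.

Suppose $H$ contains an element of prime order that is free or fixes at least two vertices. If it is free, its order is odd. So both fixed sets are empty, by Lemma~\ref{fixed}(a) and (b). From now on, assume that $H\neq1$ has no such element.

Suppose $|H|$ is odd. Every element of prime order fixes exactly one vertex, and hence so does every nontrivial element. By Lemma~\ref{frob}, $H$ fixes a unique vertex $v$. Adding $(g-2)(v)$ identifies $X$ with $X(g,\theta)$ as an $H$-set. For the group $H$, the holonomy $\theta$ is vacuously admissible. So Proposition~\ref{bij} gives the equality.

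Suppose $|H|$ is even. Its involutions are edge involutions, and it contains no conjugate of $z$. So its Sylow $2$-subgroups have order $2$, and it has a normal subgroup $K$ of odd order and index $2$. If $K\neq1$, then $K$ fixes a unique vertex by the previous paragraph. All of $H$ would fix that vertex, which is impossible. Hence $H=\langle\sigma\rangle$ for an edge involution $\sigma$. By Lemma~\ref{semi}, $\sigma$ inverts two edges and $X^\sigma\neq\emptyset$. Therefore $\#X^\sigma=\#J^\sigma=\#S(G)^\sigma$, by Lemma~\ref{count}.
\end{proof}

Propositions~\ref{nec} and~\ref{suf} prove Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{second}]
Part (a) is Lemma~\ref{coset}.

For (c), take an admissible $\theta$ from Proposition~\ref{suf}. Represent it by a real $1$-chain $w$, and let $\bar w$ be the average of $w$ over $\Gamma$. The class of $w-\bar w$ is invariant. It is killed by $|\Gamma|$, since each $w-\gamma w$ is integral on cycles. It is admissible by \eqref{ph1}, since $\langle\bar w,\sigma P-P\rangle=0$. Now use Proposition~\ref{bij}: to act on $T$, add $(x)-(y)$ to $\Phi(T)$, pass to the break representative, and apply $\Phi^{-1}$.

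For (b), draw $G$ on the sphere with counterclockwise cyclic orders. Give the faces weights $m_f\geq0$ with total $1$. The boundaries of the faces generate $H_1(G,\Z)$, and the only relation is that their sum is zero. So there is a class $\theta_m$ whose value on each simple cycle is the total weight to its left. For a tree $T$ and a dart $e$ outside it, let $t_e\in[0,1]$ be the weight to the left of $Z(T,e)$. Put
\[
\xi_m(T)=\Big[\sum_{e\notin T}(p_e(t_e))\Big]\in X(g,\theta_m).
\]
The difference $\xi_m(T)-\xi_m(T')$ is continuous in $m$ and lies in the finite group $J$. So it does not depend on $m$.

Recall from \cite{BW} that the Bernardi divisor $\beta(T)$ is obtained by walking counterclockwise around $T$ from a fixed corner, placing a chip wherever an edge outside $T$ is first crossed. The Bernardi torsor is defined by $\beta(j\cdot T)\sim j+\beta(T)$. Put all the weight on the face $f_0$ containing the starting corner, and orient each $e\notin T$ away from the end where it is first crossed. The walk meets $Z(T,e)$ only in $e$, and it first crosses from right to left. So $f_0$ lies to the right of this cycle, $t_e=0$, and $\xi_m(T)=[\beta(T)]$.

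It follows that, for every $m$, the map $\xi_m$ is an isomorphism from the Bernardi torsor to $X(g,\theta_m)$. For equal weights it commutes with all automorphisms. The rotor-routing torsor is the same torsor, by \cite[Theorem 7.1]{BW}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{breakcor}]
By Lemma~\ref{break}, the integral break divisors form the $\Gamma$-set $X(g,0)$. The stated conditions make $\theta=0$ admissible, so Proposition~\ref{bij} gives a bijection. Conversely, suppose an equivariant bijection exists. A nontrivial element fixing two vertices would fix a point of $X(g,0)$ but no tree. By (1), an edge involution inverts at most two edges. If it inverted two, then $\#V$ and $\#E(G)$ would be even and $g$ would be odd. It would then fix a tree but, by Lemma~\ref{fixed}(c), no point of $X(g,0)$.
\end{proof}

\begin{Ex}\label{ex1}
Here $\Gamma$ is the full automorphism group.

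For the $n\times n$ square grid on the torus, with $n\ge3$, we have $\Gamma=(\Z/n)^2\rtimes\Z/4$. If $n$ is odd, the elements of prime order are translations, which are free, and half-turns, which fix exactly one vertex. So an invariant torsor exists, and there is even an equivariant bijection with break divisors. If $n$ is even, the half-turn about a midpoint fixes no vertex and inverts four edges. So no invariant torsor exists.

For a prime power $q$, Biggs \cite{Big} embedded $K_q$ with automorphism group $\mathrm{AGL}_1(\mathbb F_q)$. No nontrivial element fixes two vertices. Edge involutions occur only for even $q$, and then they invert $q/2$ edges. An invariant torsor exists if and only if $q$ is odd or $q\le4$.
\end{Ex}

\begin{Ex}\label{ex2}
In the $i$th example below, only condition $(i)$ can fail. Each action is free on darts and has cyclic vertex stabilizers, so it preserves some ribbon structure.
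\begin{enumerate}
\item Take $2h+1\geq3$ parallel edges, and let $\Gamma=\Z/2$ invert all of them. With the same cyclic order at both ends, this ribbon graph has genus $h$. The case $h=1$ is the example of \cite{M}.
\item Let $\Gamma=\Z/4$ permute the vertices of $K_4$ cyclically. Its involution inverts two edges and is a square.
\item Let $\Gamma$ be semidihedral of order $16$, acting on its Cayley graph for the generators $a$ and $b$, with a single edge joining $\gamma$ to $\gamma b$. This is the M\"obius--Kantor graph. Each conjugate of $b$ inverts two edges, and the central involution is free.
\item Let $\Gamma=(\Z/2)^r$, with $r\ge2$, act by translations on $K_{2^r}$ with every edge subdivided once. All involutions are critical. The commutators $\kappa_\alpha$ are the alternating forms on $\mathbb F_2^r$, and (4) asks for a nondegenerate one. So an invariant torsor exists if and only if $r$ is even. For $r=3$, every proper subgroup has an invariant torsor, although $\Gamma$ does not.
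\end{enumerate}
\end{Ex}

\begin{Rem}
In Example~\ref{ex2}, one can make $\Gamma$ the full automorphism group by adding a pendant edge in each corner of one $\Gamma$-orbit of corners. This changes neither $S(G)$ nor $J$. Subdividing each edge of the first example into three gives simple counterexamples in every positive genus. So the sphere is the only closed orientable surface on which Question~\ref{Q} always has a positive answer.
\end{Rem}

\end{document}
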